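\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Gal}{\operatorname{Gal}(\Qb/\QQ)}
\newcommand{\lev}{^{\mathrm{lev}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On conjugate plane curves and the homotopy type of their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an algebraic number. We construct a plane curve $\C$ such that the complements of all its Galois conjugates $\C^\sigma$ have isomorphic fundamental groups, while the homotopy type of the complement of $\C^\sigma$ determines $\sigma(\alpha)$ up to complex conjugation. The complements are separated by a determinant, computed from the inclusion of the tori of the boundary manifold. In particular, there are arbitrarily large arithmetic Zariski tuples with a single fundamental group and pairwise different homotopy types.
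\end{abstract}

\maketitle

\section{Introduction}

The \emph{combinatorics} of a plane algebraic curve consists of the degrees of its components, the topological types of its singular points and the incidences between them. Two curves with the same combinatorics and different embeddings form a \emph{Zariski pair}, see \cite{ACT}. Among the hardest pairs to separate are the \emph{arithmetic} ones, whose equations are conjugate under $\Gal$: their complements even have the same profinite fundamental group. J.-P.~Serre \cite{Se} discovered that conjugate varieties need not be homeomorphic. Conjugate curves have since been separated by braid monodromy \cite{ACC}, by lattices \cite{Sh} and by the fundamental group \cite{ACGM}. For line arrangements, V.~Florens, B.~Guerville-Ball\'e and M.A.~Marco Buzun\'ariz \cite{FGM} computed the inclusion of the \emph{boundary manifold} in the complement, and this map separates conjugate arrangements too \cite{AFG,Gue1}. M.~L\"onne and M.~Penegini \cite{LP} proved that $\Gal$ acts faithfully on the equisingular strata of plane curves.

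Between the fundamental group and the embedding lies the homotopy type of the complement, which is less understood. A.~Libgober \cite{Li} described it as a $2$-complex, and asked whether it is determined by the fundamental group and the Euler characteristic. The answer is positive when the group is free \cite{CE}. B.~Guerville-Ball\'e \cite{Gue2} constructed Zariski pairs of line arrangements with isomorphic groups, and others with homotopy equivalent complements. A.~Suciu \cite[Question 11.5]{Su} recently asked for Hurwitz curves with the same singularities and the same group, but different homotopy types. Outside plane curves, H.~Abelson \cite{Ab} found conjugate projective varieties with the same finite fundamental group and different homotopy types.

Our aim is to show that the homotopy type sees the whole absolute Galois group, even where the fundamental group sees nothing. For every algebraic number $\alpha$, we construct a curve $\C\subset\CC^2$, the union of a line arrangement and two irreducible curves, with two properties (Theorem~\ref{main}). The complements of all the conjugates $\C^\sigma$ have isomorphic fundamental groups. The homotopy type of the complement of $\C^\sigma$ determines $\sigma(\alpha)$ up to complex conjugation. This exception cannot be avoided, since complex conjugation is a homeomorphism. So Libgober's question has a negative answer even among conjugate curves, and every element of $\Gal$ other than the identity and complex conjugation provides a counterexample.

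The invariant compares two bases of a twisted homology group. One comes from the tori of the boundary manifold, the other from the fundamental group. This idea goes back to the bias invariant of W.~Metzler \cite{Me} and to the torsion invariants of M.~Lustig \cite{Lu} for abstract $2$-complexes. The use of Belyi covers to detect Galois automorphisms is classical, see for example \cite{BCG}. What is specific here is a pattern of triple and quadruple points that writes a prescribed unit of a group ring into the boundary tori, and leaves no trace of it in the fundamental group. Our curves are neither line arrangements nor transverse to the line at infinity. We do not settle Libgober's question in these two cases, nor Suciu's.

The curves are constructed in Section~2. In Section~3, we compute the fundamental group of the complement $E_\C=\CC^2\setminus\C$ and study its isomorphisms. Section~4 describes the inclusion of the boundary tori and contains the main theorem. Section~5 treats a family defined over cyclotomic fields. Its first member, built on the cover $\xi^{11}=x$, serves as a running example.

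\section{The curves}

Let $X=\CC\setminus\{0,1\}$, with a rational base point $x_*$, and let $\Phi=\pi_1(X,x_*)$. Covers of $X$ are finite, connected and unramified. They are defined over $\Qb$, as are their automorphisms. The letter $p$ denotes a prime with $p\geq 11$.

\subsection{Sheets and clusters}

\begin{de}
A \emph{datum} is a pair $(Y,\gamma)$. Here $Y\to X$ is a Galois cover on which $x$ has a $p$-th root $\xi$, and $\gamma$ is a deck transformation of order $p$ that does not fix $\xi$.
\end{de}

Choose a point of $Y$ over $x_*$ and put $\Gamma=\Phi/\pi_1(Y)$. The fiber $Y_{x_*}$ is identified with $\Gamma$. The monodromy acts on the left and the deck transformations on the right, so $\gamma$ is an element of $\Gamma$. The stabilizer $\Gamma_1$ of $\xi$ is normal of index $p$, and $\gamma\notin\Gamma_1$.

The \emph{sheets} over $x\in X$ are the $n=2|\Gamma|+3$ symbols
\[
a_P,\ b_P\quad(P\in Y_x),\qquad z,\ z',\ z''.
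\]
They are divided into $p+1$ \emph{levels}. The $p$ \emph{finite} levels are given by the value of $\xi(P)$, and the level $\infty$ is $\{z,z',z''\}$. The monodromy permutes the sheets and fixes $z,z',z''$. It permutes the finite levels cyclically, through $\Gamma/\Gamma_1$.

\begin{de}
A pair of sheets of different levels is \emph{exceptional} if it has one of the forms
\[
\{z,a_P\},\qquad \{z,b_P\},\qquad \{a_P,b_{P\gamma^d}\}\quad(d=1,2,3),
\]
and \emph{ordinary} otherwise. The \emph{clusters} are the ordinary pairs and the sets
\[
\{z,a_P,b_{P\gamma^2}\},\qquad\{z,a_P,b_{P\gamma},b_{P\gamma^3}\}.
\]
\end{de}

The sheets of a cluster have different levels. Since $p$ is odd, no element of $\Gamma$ exchanges two levels. So $\Gamma$ acts freely on the pairs of sheets of different levels, and the exceptional pairs form five orbits. The triple clusters form one orbit, and so do the quadruple ones.

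\begin{ex}
For the cover $\xi^{11}=x$ there are $25$ sheets. The pairs of different levels form $26$ orbits, of which $21$ are ordinary. The clusters form $23$ orbits.
\end{ex}

\subsection{Construction of $\C$}

Let $\V\to X$ be the vector bundle with fiber $\CC^{Y_x}\oplus\CC^{Y_x}$. A point of $\V$ gives a \emph{height} $y_v\in\CC$ to each sheet $v$ of finite level. The heights of $z,z',z''$ are $0,1,x$. We use two Zariski open subsets $\V^\circ\subset\V\lev\subset\V$. In $\V^\circ$ all the heights are distinct. In $\V\lev$ the heights are distinct within each level.

A regular section of $\V$ is a pair $(f,g)$ of regular functions on $Y$. As $\mathcal O(X)$ is a principal ideal domain, there is a trivialization $\V\simeq X\times\CC^N$ defined over $\Qb$.

Choose a set $R\subset X\setminus\{x_*\}$ of rational points, one for each orbit of clusters. Over each $r\in R$, choose a cluster $I_r$ in the corresponding orbit. By interpolation, there is a section $s_0$ defined over $\Qb$ such that:
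\begin{itemize}
\item over $x_*$, all the heights are distinct;
\item over $r\in R$, the sheets of $I_r$ have the same height, and there is no other coincidence.
\end{itemize}
Put $\Pi(x)=(x-x_*)\prod_{r\in R}(x-r)$. For $w\in\CC^N$, the section $s_w=s_0+\Pi(x)\,w$ has the same two properties. Let $X_w=\{x\in X\mid s_w(x)\in\V^\circ\}$.

\begin{propo}\label{generic}
There is a non-empty Zariski open set $\Omega\subset\CC^N$, whose definition commutes with Galois conjugation of the data, such that for $w\in\Omega$:
\begin{enumerate}
\item[(i)] over each $r\in R$, the heights of the sheets of $I_r$ have distinct derivatives;
\item[(ii)] the section $s_w$ induces a surjection $\pi_1(X_w)\to\pi_1(\V^\circ)$.
\end{enumerate}
\end{propo}

\begin{proof}
Since $\Pi'(r)\neq0$, the derivatives at $r$ of the heights of finite level take arbitrary values as $w$ varies. So (i) is a non-empty open condition.

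The complement of $X_w$ in $\CC$ is the zero set of a non-zero polynomial in $(w,x)$, namely the product of the differences of heights times a large power of $x(x-1)$. Take its squarefree part. Let $\Omega$ be the set where (i) holds and where the leading coefficient and the discriminant in $x$ of this part do not vanish. Then
\[
\mathcal Y=\{(w,x)\mid w\in\Omega,\ x\in X_w\}\longrightarrow\Omega
\]
is a locally trivial bundle with fibers $X_w$.

Consider $e:\mathcal Y\to\V^\circ$, $e(w,x)=s_w(x)$. It maps the subset $\{\Pi(x)\neq0\}$ isomorphically onto a dense Zariski open subset of $\V^\circ$. Hence $e$ is onto on fundamental groups. The group $\pi_1(\mathcal Y)$ is generated by the group of a fiber and the group of the section $x=x_*$. This section is sent by $e$ to a single point, so (ii) follows.
\end{proof}

Fix $w\in\Omega$ with algebraic coordinates, and write $s=s_w=(f,g)$. Let $S_1=\CC\setminus(X_w\cup R)$, a finite set containing $0$ and $1$. Let $S_2$ be a set of at least $|S_1|+n$ rational points of $X_w\setminus\{x_*\}$, and put $S=S_1\cup S_2$.

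\begin{de}
The curve $\C\subset\CC^2$ is the union of the closures of the images of $(x,f)$ and $(x,g):Y\to\CC^2$, the three lines $y=0$, $y=1$, $y=x$, and the vertical lines over the points of $S$. We call it a curve \emph{of type} $(Y,\gamma)$.
\end{de}

Over $\CC\setminus S$, the curve $\C$ is the union of the graphs of the heights. It has one singular point over each $r\in R$, an ordinary multiple point whose branches are the sheets of $I_r$, and no other singular point.

\subsection{Galois conjugates}

Let $Z_\Gamma(\gamma)$ denote the centralizer of $\gamma$.

\begin{propo}\label{datum}
For every $\alpha\in\Qb$, there are a prime $p\geq11$ and a datum $(Y,\gamma)$ such that:
\begin{enumerate}
\item[(i)] $Y^\sigma\simeq Y$ as covers of $X$, for every $\sigma\in\Gal$;
\item[(ii)] the smooth compactification of $Y/Z_\Gamma(\gamma)$ is an elliptic curve with $j$-invariant $\alpha$.
\end{enumerate}
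\end{propo}

\begin{proof}
By Belyi's theorem \cite{Be}, the elliptic curve with $j$-invariant $\alpha$ is the compactification of a cover $Z$ of $X$. Let $Y_0$ be the smallest Galois cover that dominates the finitely many conjugates of $Z$. Let $\Gamma_0$ be its group, and write $Z=Y_0/H$. Choose $p\geq11$ not dividing $|\Gamma_0|$. Let $Y$ be the maximal unramified abelian cover of $Y_0$ of exponent $p$. It is Galois over $X$, it satisfies (i), and $x$ has a $p$-th root on it.

The kernel of $\Gamma\to\Gamma_0$ is $M=H_1(Y_0;\FF_p)$. As $X$ retracts onto a wedge of two circles, there is an exact sequence of $\Gamma_0$-modules
\[
0\to M\to\FF_p[\Gamma_0]^2\to\FF_p[\Gamma_0]\to\FF_p\to0 .
\]
By Maschke's theorem, $M\simeq\FF_p[\Gamma_0]\oplus\FF_p$. So some $m\in M$ has stabilizer exactly $H$. The map $M\to\Gamma/\Gamma_1$ is $\Gamma_0$-invariant, and it is non-zero because $p\nmid|\Gamma_0|$. By averaging, there is an invariant vector $m_0\in M$ outside $\Gamma_1$. Let $\gamma$ be one of $m$ and $m+m_0$ that lies outside $\Gamma_1$. It has order $p$, and its centralizer is the preimage of $H$. Thus $Y/Z_\Gamma(\gamma)=Z$.
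\end{proof}

\begin{rmk}\label{conj}
Let $\C$ be a curve of this type. Conjugating the whole construction and using (i), one sees that $\C^\sigma$ is a curve of type $(Y,\gamma_\sigma)$, with the same numbers $|S_1|$ and $|S_2|$. The compactification of $Y/Z_\Gamma(\gamma_\sigma)$ has $j$-invariant $\sigma(\alpha)$.
\end{rmk}

\section{The complement}

Let $\C$ be a curve of type $(Y,\gamma)$. Put $G=\pi_1(E_\C)$ and $F=\pi_1(\CC\setminus S,x_*)$. The fiber of $E_\C$ over $x_*$ is a plane with $n$ punctures, one for each sheet. Let $F_n$ be its free fundamental group, and $K$ the image of $F_n$ in $G$.

Over $\CC\setminus(S\cup R)$ the complement is a bundle. It has a section, given by a large value of $y$, which extends over $R$. The method of Zariski and van Kampen gives an exact sequence
\[
1\to K\to G\to F\to1 .
\]
It also shows that the braid of a loop in $\CC\setminus(S\cup R)$ acts trivially on $K$ if this loop is trivial in $F$.

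\subsection{Relations}

Let $N_v$ be the normal closure in $K$ of a meridian of the sheet $v$, and put $C_{vw}=[N_v,N_w]$. An \emph{$I$-disc} is a disc in the plane that contains exactly the punctures of a set $I$. A \emph{geometric system} of this disc is a family of meridians $(x_v)_{v\in I}$, drawn in the disc and joined to the base point by a common tail, whose product in some order is the boundary of the disc.

The first lemma is a standard property of configuration spaces; compare \cite{CFR}.

\begin{lem}\label{node}
Let $F_n'$ be the quotient of $F_n$ by the commutators $[x_v,x_w]$, for all geometric systems of all $\{v,w\}$-discs. In $F'_n$, the normal closures of $x_v$ and $x_w$ commute.
\end{lem}

\begin{proof}
The space of ordered configurations of the $n$ punctures and of the base point has group $F_n\rtimes P_n$, where $P_n$ is the pure braid group. Allow $v$ and $w$ to collide. This kills the twists about the $\{v,w\}$-discs, so the new space has group $F_n'\rtimes P_n'$ for a quotient $P'_n$ of $P_n$.

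The new space is the fiber product of the two configuration spaces obtained by forgetting $v$ or $w$, over the aspherical one obtained by forgetting both. Its group therefore embeds in the product of the groups of these two spaces. The meridian $x_v$ dies in the first factor, and $x_w$ in the second.
\end{proof}

\begin{lem}\label{cluster}
Let $I$ be a cluster over $x_*$. For any geometric system of any $I$-disc, the boundary of the disc commutes in $K$ with each $x_v$, $v\in I$. Moreover, for distinct $v,w\in I$,
\begin{equation}\label{incl}
C_{vw}\subset\prod_{u\in I\setminus\{v,w\}}C_{vu}.
\end{equation}
\end{lem}

\begin{proof}
Let $r\in R$ correspond to the orbit of $I$. A suitable path from $r$ to $x_*$ carries $I_r$ to $I$. By Proposition~\ref{generic}(i), the associated loop around $r$ has as braid the full twist about some $I$-disc.

Let $P$ be the group of pure braids in which $z,z',z''$ do not move, that is, the kernel of $P_n\to P_3$. By Proposition~\ref{generic}(ii), every element of $P$ is the braid of a loop in $\CC\setminus(S\cup R)$. The group $P_n$ is transitive on the isotopy classes of $I$-discs. The stabilizer of a disc maps onto $P_3$, because $I$ contains at most one of $z,z',z''$. Hence $P$ is also transitive. So the twist about every $I$-disc acts trivially on $K$, which is the first statement.

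A geometric system of a $\{v,w\}$-disc extends to one of an $I$-disc. Modulo the right-hand side of \eqref{incl}, the element $x_v$ commutes with the boundary of this disc and with every $x_u$, $u\neq w$. It then commutes with $x_w$, and Lemma~\ref{node} gives \eqref{incl}.
\end{proof}

\begin{propo}\label{collapse}
If $v$ and $w$ have different levels, then $C_{vw}=1$.
\end{propo}

\begin{proof}
For an ordinary pair this is \eqref{incl}. For the exceptional pairs, fix $g\in\Gamma$ and write $a_i,b_i$ for $a_{g\gamma^i},b_{g\gamma^i}$, with $i\in\ZZ/p$. Number the finite levels so that $a_i$ and $b_i$ have level $i$. Put $D_i=C_{zb_i}$ and $D=\prod_iD_i$.

As a first step, we apply \eqref{incl} to the clusters
\[
\{z,a_i,b_{i+2}\}\quad\text{and}\quad\{z,a_i,b_{i+1},b_{i+3}\}.
\]
The pair $\{b_{i+1},b_{i+3}\}$ is ordinary. Taking for $v$ each of the sheets $b_{i+d}$, and then $z$ in the triple cluster, we get
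\[
C_{a_ib_{i+d}}=D_{i+d}\quad(d=1,2,3),\qquad C_{za_i}=D_{i+2}.
\]
Taking $v=z$ in the quadruple cluster gives $D_{i+3}\subset D_{i+1}D_{i+2}$. Hence $D=D_iD_{i+1}$ for every $i$.

As a second step, we show that $D$ is central. Let $u\neq z$ be any sheet. If $u$ has finite level $\lambda$, choose $i$ such that $i-1,i,i+1$ avoid $\{\lambda-3,\dots,\lambda+3\}$. This is possible since $p\geq11$. If $u$ is $z'$ or $z''$, take any $i$. Then $u$ forms an ordinary pair with each of $a_{i-1},a_i,b_i,b_{i+1}$. So $N_u$ commutes with $D_i=C_{a_{i-1}b_i}$ and with $D_{i+1}=C_{a_ib_{i+1}}$, hence with $D$. For the sheet $z$, the three subgroups lemma gives
\[
[D_i,N_z]=[[N_{a_{i-1}},N_{b_i}],N_z]\subset[D,N_{a_{i-1}}]\,[D,N_{b_i}]=1 .
\]

Since $g$ is arbitrary, $C_{vw}$ is now central whenever $v$ and $w$ have different levels. The commutator map $N_v\times N_w\to K$ is then bimultiplicative. It is unchanged when one argument is conjugated by a meridian $x_u$. Indeed, the level of $u$ differs from that of $v$ or from that of $w$, so $x_u$ fixes one of the two arguments modulo the center; and conjugating both arguments does not change a central commutator. Thus all the meridians of $v$ and $w$ have the same commutator $\varepsilon(v,w)$, which generates $C_{vw}$.

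Write the center additively and put $\delta_i=\varepsilon(z,b_i)$. In both clusters, $x_z$ commutes with the boundary of the disc. This reads
\[
\varepsilon(z,a_i)+\delta_{i+2}=0,\qquad\varepsilon(z,a_i)+\delta_{i+1}+\delta_{i+3}=0 .
\]
So $\delta_{i+1}-\delta_{i+2}+\delta_{i+3}=0$ for all $i$. Such a sequence has period $6$. It also has period $p$, so it is constant, and therefore zero. Hence $D=1$.
\end{proof}

\subsection{Fundamental group of the complement}

\begin{thm}\label{group}
The group $K$ is the direct product of $p+1$ free groups $K_\lambda$, one for each level $\lambda$, with bases given by meridians of the sheets of that level. Up to isomorphism, $G$ depends only on $p$, the cover $Y$ and the numbers $|S_1|$, $|S_2|$. In particular it does not depend on $\gamma$.
\end{thm}

\begin{proof}
Let $\W\to\V\lev$ be the bundle whose fiber is
\[
\prod_{\lambda}\bigl(\CC\setminus\{y_v\mid v\text{ has level }\lambda\}\bigr).
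\]
It depends only on $p$ and $Y$. The section $s$ maps $\CC\setminus S$ into $\V\lev$, because the sheets of a cluster have different levels. Let $\W_\C$ be the pull-back of $\W$ to $\CC\setminus S$. The diagonal $y\mapsto(y,\dots,y)$ is a map $E_\C\to\W_\C$ over $\CC\setminus S$.

By Proposition~\ref{collapse}, $K$ is a quotient of the product of the free groups on the levels. The diagonal maps $K$ back to this product, and the composite is the identity. This proves the first statement, and shows that $G\simeq\pi_1(\W_\C)$.

The homotopy type of $\W_\C$ depends only on the homomorphism $\mu:F\to\pi_1(\V\lev)$ induced by $s$, up to automorphisms of $F$. This homomorphism is onto, by Proposition~\ref{generic}(ii) and because $\V^\circ$ is Zariski open in $\V\lev$. It kills the loops around $S_2$. A basis of $F$ is thus sent to a tuple $(\mathbf m,\mathbf 1)$, where $\mathbf m$ is a generating tuple of length $|S_1|$ and $\mathbf 1$ consists of $|S_2|\geq|S_1|$ trivial elements. Any two such tuples are related by Nielsen moves:
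\[
(\mathbf m,\mathbf 1)\sim(\mathbf m,\mathbf m',\mathbf 1)\sim(\mathbf m',\mathbf 1).\qedhere
\]
\end{proof}

\begin{ex}
In the running example, $K$ is the product of a free group of rank $3$ and eleven free groups of rank $2$.
\end{ex}

\subsection{Isomorphisms}

The three lines $y=0$, $y=1$, $y=x$ serve to make the base $X$ visible in $G$. Let $\C'$ be a curve of type $(Y,\gamma')$ with the same numbers $|S_1|$ and $|S_2|$. We mark the corresponding objects with a prime.

\begin{propo}\label{rigid}
Let $\varphi:G\to G'$ be an isomorphism.
\begin{enumerate}
\item[(i)] It maps $K$ onto $K'$, and so induces $\psi:F\to F'$.
\item[(ii)] It maps each factor of $K$ onto a factor of $K'$, and $K_\infty$ onto $K'_\infty$.
\item[(iii)] The map $\psi$ induces an automorphism $\theta$ of $\Phi$. Up to an inner automorphism, $\theta$ comes from a holomorphic or antiholomorphic automorphism of $X$.
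\end{enumerate}
\end{propo}

\begin{proof}
(i) The image of $K$ in $F'$ is a normal subgroup with at most $n$ generators. A non-trivial finitely generated normal subgroup of a free group has finite index. Here it would have rank at least $|S|>n$. So the image is trivial, and the same argument applies to $\varphi^{-1}$.

(ii) The projections of the groups $\varphi(K_\lambda)$ to a given factor of $K'$ are commuting normal subgroups that generate it. This factor is free and non-abelian, so exactly one projection is non-trivial. Every $\lambda$ occurs in this way, and there are $p+1$ factors on each side. So $\varphi$ permutes the factors. The only factor of odd rank is $K_\infty$.

(iii) Let $U$ be the complement of the lines $xy(x-1)(y-1)(y-x)=0$. It is aspherical and fibers over $X$. The inclusion $E_\C\subset U$ is onto on fundamental groups, and identifies $K_\infty$ with the group of the fiber.

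The group $\pi_1(U)$ is the pure mapping class group of the sphere with five marked points. By the Dehn--Nielsen--Baer theorem it acts faithfully on the group of the fiber, see \cite[Chapter 8]{FM}. So the kernel of $G\to\pi_1(U)$ is the centralizer of $K_\infty$. By (ii), $\varphi$ induces an automorphism of $\pi_1(U)$ that preserves the group of the fiber. Let $\theta$ be the induced automorphism of $\Phi$.

Write $[h]$ for the class of $dh/(2\pi i\,h)$. The resonance variety of $U$ is the set of $a\in H^1(U;\CC)$ such that $a\cup b=0$ for some $b\notin\CC a$. It is the union of five planes \cite{Fa}:
\begin{gather*}
L_0=\langle[x],[x-1]\rangle,\qquad L_1=\langle[y],[y-1]\rangle,\qquad
L_2=\Bigl\langle\bigl[\tfrac yx\bigr],\bigl[\tfrac{y-x}x\bigr]\Bigr\rangle,\\
L_3=\Bigl\langle\bigl[\tfrac{y-1}{x-1}\bigr],\bigl[\tfrac{y-x}{x-1}\bigr]\Bigr\rangle,\qquad
L_4=\Bigl\langle\bigl[\tfrac{x(y-1)}{y-x}\bigr],\bigl[\tfrac{y(x-1)}{y-x}\bigr]\Bigr\rangle .
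\end{gather*}
Our automorphism preserves $L_0=H^1(X;\CC)$ and permutes the other four planes. The intersections $L_0\cap(L_i+L_j)$, for $1\leq i<j\leq4$, are the three lines spanned by $[x]$, $[x-1]$ and $[x]-[x-1]$. So $\theta^*$ permutes the six classes
\begin{equation}\label{six}
\pm[x],\qquad\pm[x-1],\qquad\pm([x]-[x-1]).
\end{equation}
Exactly twelve elements of $\mathrm{GL}_2(\ZZ)$ do this. They are induced by the twelve holomorphic and antiholomorphic automorphisms of $X$. Finally, an automorphism of a free group of rank two that acts trivially on homology is inner \cite{Ni}.
\end{proof}

\section{The inclusion map}\label{sec:incl}

The element $\gamma$ has disappeared from the fundamental group. We recover it in two steps. We first compute the images of the boundary tori in the homology of a cover of $E_\C$. We then show that the determinant of this computation is a homotopy invariant.

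\subsection{Tori of the boundary manifold}

Let $\DD$ be the universal cover of $\CC\setminus S$. The cover of $E_\C$ with fundamental group $K$ is
\[
\widehat E=(\DD\times\CC)\setminus\widehat\C,
\]
where $\widehat\C$ is the union of $n$ graphs, one for each sheet. The deck group $F$ acts freely on the singular points of $\widehat\C$, with one orbit for each $r\in R$.

Let $q$ be one of these points, and $I_q$ the cluster of its branches. The exterior of the link of $q$ is bounded by tori $\tau_{q,v}$, for $v\in I_q$. They lift the tori along which the boundary manifold of $\C$ is glued at this point, as in \cite[Section 2.2]{FGM}.

\begin{propo}\label{homology}
The group $A=H_1(\widehat E)$ is free abelian on the meridians of the sheets. The group $H_2(\widehat E)$ is generated by the tori $\tau_{q,v}$, with the only relations $\sum_{v\in I_q}\tau_{q,v}=0$. In particular it is a free $\ZZ F$-module.
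\end{propo}

\begin{proof}
The first statement follows from Theorem~\ref{group}. Alexander duality in $\DD\times\CC$ gives $H_2(\widehat E)\simeq H^1_c(\widehat\C)$. The normalization of $\widehat\C$ is a union of open discs, for which $H^0_c$ and $H^1_c$ vanish. Therefore
\[
H^1_c(\widehat\C)\simeq\bigoplus_q\ZZ^{I_q}/\ZZ(1,\dots,1).
\]
The same computation in a small ball around $q$ identifies the summand of $q$ with the second homology group of the exterior of the link. That group is generated by the boundary tori, with their sum as the only relation.
\end{proof}

We denote by $v\in A$ the meridian of the sheet $v$. The action of $F$ on $A$ factors through a faithful action of $\Gamma$. Let $A_\lambda$ be the span of the level $\lambda$, and let
\[
T=\bigoplus_{\{\lambda,\lambda'\},\ \lambda\neq\lambda'}A_\lambda\wedge A_{\lambda'}\ \subset\ \textstyle\bigwedge^2A .
\]
This is a free $\ZZ\Gamma$-module. A \emph{standard basis} of $T$ is obtained by choosing one vector $v\wedge w$ for each orbit of pairs of different levels. Its rank is the number of ordinary orbits plus five. This is also the rank of $H_2(\widehat E)$, where the triple and quadruple points contribute $2+3$.

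\subsection{The determinant}

The map $\widehat E\to K(A,1)$ induces a natural homomorphism
\[
h:H_2(\widehat E)\longrightarrow H_2(A)=\textstyle\bigwedge^2A .
\]
The link of $q$ consists of fibers of the Hopf fibration. So $\tau_{q,v}$ is spanned by the meridian of $v$ and a longitude that links each other branch once. With suitable orientations,
\begin{equation}\label{torus}
h(\tau_{q,v})=v\wedge\sum_{w\in I_q}w .
\end{equation}
Thus $h$ takes values in $T$. In a basis of tori and a standard basis, it is given by a square matrix $\mathsf H$ over $\ZZ\Gamma$. For a complex representation $\rho$ of $\Gamma$, put
\[
\Delta_\C(\rho)=\log|\det\rho(\mathsf H)| .
\]
Changing the standard basis permutes the columns and multiplies them by elements of $\pm\Gamma$, which does not affect $\Delta_\C$.

\begin{propo}\label{det}
We have $\Delta_\C(\rho)=\log|\det\rho(1-\gamma+\gamma^2)|$.
\end{propo}

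\begin{proof}
The double points give the standard vectors of the ordinary orbits, up to factors in $\pm\Gamma$. So we may compute modulo these vectors. The remaining ones are
\[
e_a=z\wedge a_1,\qquad e_b=z\wedge b_1,\qquad e_d=a_1\wedge b_{\gamma^d}\quad(d=1,2,3),
\]
where the index $1$ of $a_1$ and $b_1$ is the identity of $\Gamma$. Choose lifts of the triple and quadruple points that lie on $a_1$. By \eqref{torus}, their tori have the following images.
\[
\begin{array}{lll}
\text{Triple point:}&\tau_z\mapsto e_a+\gamma^2e_b,&\tau_{b_{\gamma^2}}\mapsto-\gamma^2e_b-e_2.\\[4pt]
\text{Quadruple point:}&\tau_z\mapsto e_a+(\gamma+\gamma^3)e_b,&\tau_{b_{\gamma^d}}\mapsto-\gamma^de_b-e_d\quad(d=1,3).
\end{array}
\]
The entries lie in the commutative ring $\ZZ[\gamma]$, and the determinant is $\pm\gamma(1-\gamma+\gamma^2)$. It is invertible under $\rho$, because $1-\omega+\omega^2\neq0$ when $\omega^p=1$.
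\end{proof}

\subsection{Homotopy type of the complement}

Let $\C'$ be as in Proposition~\ref{rigid}, and suppose that $\varphi:E_\C\to E_{\C'}$ is a homotopy equivalence. By part (i) of that proposition, it lifts to a $\psi$-equivariant homotopy equivalence $\widehat E\to\widehat E'$. The group $\Gamma$ is the image of $F$ in $\mathrm{GL}(A)$, so $\psi$ induces an automorphism $\bar\theta$ of $\Gamma$. It is also the automorphism induced by $\theta$.

\begin{thm}\label{invariant}
For every representation $\rho$ of $\Gamma$, we have $\Delta_\C(\rho\circ\bar\theta)=\Delta_{\C'}(\rho)$. Moreover $\bar\theta(\langle\gamma\rangle)$ is conjugate to $\langle\gamma'\rangle$.
\end{thm}

\begin{proof}
We use $\psi$ and $\bar\theta$ to identify the groups on the two sides, and drop them from the notation. By Proposition~\ref{rigid}(ii), the isomorphism $A\to A'$ permutes the levels. So it maps $T$ onto $T'$, and the subgroup $\Gamma_1$ fixing the levels is the same on both sides. By naturality of $h$,
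\[
\mathsf P\,\mathsf H'=\mathsf H\,\mathsf Q,
\]
where $\mathsf P$ and $\mathsf Q$ are the matrices of $H_2(\widehat E)\to H_2(\widehat E')$ and $T\to T'$.

The matrix $\mathsf P$ comes from an invertible matrix over $\ZZ F$. By a theorem of J.~Stallings \cite{St}, the group $K_1(\ZZ F)$ of a free group $F$ is generated by $\pm F$. Hence $|\det\rho(\mathsf P)|=1$.

The group $\Gamma/\Gamma_1$ acts freely on the pairs $\{\lambda,\lambda'\}$ of distinct levels. Choose one pair in each orbit, and let $T_1$ be the sum of the corresponding summands $A_\lambda\wedge A_{\lambda'}$. Its image $T'_1$ in $T'$ has the same form. We may take the standard bases inside $T_1$ and $T'_1$. They are then bases of these modules over $\ZZ\Gamma_1$, so $\mathsf Q$ has entries in $\ZZ\Gamma_1$. Consequently
\[
\Delta_{\C'}(\rho)-\Delta_\C(\rho)=\log|\det\rho(\mathsf Q)|
\]
does not change when $\rho$ is replaced by $\rho\otimes\eta$, for a character $\eta$ of $\Gamma/\Gamma_1$.

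Now expand, on the $p$-th roots of unity,
\[
\log|1-\omega+\omega^2|=\sum_{k\in\ZZ/p}c_k\,\omega^k .
\]
By Proposition~\ref{det}, $\Delta_\C(\rho)=\sum_kc_k\operatorname{tr}\rho(\gamma^k)$. Since $\gamma\notin\Gamma_1$, the average of $\Delta_\C(\rho\otimes\eta)$ over the $p$ characters $\eta$ is $c_0\dim\rho$. The same holds for $\C'$. The difference $\Delta_{\C'}(\rho)-\Delta_\C(\rho)$ is equal to its own average, so it vanishes.

Characters separate conjugacy classes. So the formal sums of conjugacy classes $\sum_kc_k[\gamma^k]$ and $\sum_kc_k[\gamma'^k]$ are equal. The classes $[\gamma^k]$ are distinct, since they have distinct images in $\Gamma/\Gamma_1$. The function $|1-\omega+\omega^2|=|2\operatorname{Re}\omega-1|$ is not constant, so $c_k\neq0$ for some $k\neq0$. For this $k$, the element $\gamma^k$ is conjugate to a power of $\gamma'$. Both $\gamma$ and $\gamma'$ have prime order $p$, and the last statement follows.
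\end{proof}

\begin{thm}\label{main}
Let $\alpha$ be an algebraic number. There is a curve $\C\subset\CC^2$ defined over $\Qb$, the union of a line arrangement and two irreducible curves, such that for all $\sigma,\tau\in\Gal$:
\begin{enumerate}
\item[(i)] the groups $\pi_1(\CC^2\setminus\C^\sigma)$ and $\pi_1(\CC^2\setminus\C^\tau)$ are isomorphic;
\item[(ii)] if $\CC^2\setminus\C^\sigma$ and $\CC^2\setminus\C^\tau$ are homotopy equivalent, then $\sigma(\alpha)$ is equal to $\tau(\alpha)$ or to its complex conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\C$ be a curve whose type is given by Proposition~\ref{datum}. Statement (i) follows from Remark~\ref{conj} and Theorem~\ref{group}.

Suppose that the two complements are homotopy equivalent. By Theorem~\ref{invariant}, $\bar\theta$ maps $Z_\Gamma(\gamma_\sigma)$ to a conjugate of $Z_\Gamma(\gamma_\tau)$. The preimages of these centralizers in $\Phi$ are the groups of the covers $Y/Z_\Gamma(\gamma_\sigma)$ and $Y/Z_\Gamma(\gamma_\tau)$. By Proposition~\ref{rigid}(iii), a holomorphic or antiholomorphic automorphism of $X$ lifts to a homeomorphism between these covers. Their compactifications are thus isomorphic or complex conjugate. By Remark~\ref{conj}, their $j$-invariants are $\sigma(\alpha)$ and $\tau(\alpha)$.
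\end{proof}

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\sigma\in\Gal$ be neither the identity nor complex conjugation. There is a curve $\C$ such that $E_\C$ and $E_{\C^\sigma}$ have isomorphic fundamental groups but are not homotopy equivalent.
\item[(ii)] For every $m$, there are $m$ conjugate curves whose complements have isomorphic fundamental groups and pairwise different homotopy types.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), the sets $\{\alpha\mid\sigma(\alpha)=\alpha\}$ and $\{\alpha\mid\sigma(\alpha)=\bar\alpha\}$ are proper additive subgroups of $\Qb$. A group is not the union of two proper subgroups, so we can take $\alpha$ outside both. For (ii), take $\alpha$ totally real of degree $m$.
\end{proof}

\begin{rmk}
Adding the line at infinity gives the same statements for curves in $\CC\mathbb P^2$. Conjugate curves have the same combinatorics \cite{ACT}, so these are arithmetic Zariski tuples. Their complements have the same Euler characteristic, and have the homotopy type of finite $2$-complexes. By a classical theorem of J.H.C.~Whitehead, they become homotopy equivalent after taking a wedge with the same number of $2$-spheres. This is why twisted Betti numbers and characteristic varieties cannot separate them.
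\end{rmk}

\section{The example of cyclic covers}

Let $Y$ be the cover $\xi^p=x$, let $\zeta$ be a primitive $p$-th root of unity, and let $\gamma$ be the map $\xi\mapsto\zeta\xi$. Here $\Gamma\simeq\ZZ/p$ is generated by the loop $t$ around $x=0$, and $\Gamma_1$ is trivial.

\subsection*{The curve}

Trivialize $\V$ with the basis $1,\xi,\dots,\xi^{p-1}$. Take $x_*$ and the points of $R$ among the $p$-th powers of integers, prescribe rational heights over them, and take $w$ rational. Then $f$ and $g$ are polynomials in $\xi$ over $\QQ(\zeta)$. The two non-linear components of $\C$ are rational, and the sheets $a_i$ and $b_i$ are the graphs
\[
y=f(\zeta^i\xi),\qquad y=g(\zeta^i\xi).
\]
The curve is defined over $\QQ(\zeta)$. Let $\C_j$ be its conjugate with $\zeta=\exp(2\pi ij/p)$. For this curve, $\gamma=t^{\pm j}$, the sign depending only on the conventions.

\subsection*{Group of the complement}

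By Theorem~\ref{group}, all the complements $E_{\C_j}$ have the same group. It is an extension of a free group by the product of a free group of rank $3$ and $p$ free groups of rank $2$.

\subsection*{Homotopy types}

Let $\rho$ be the character that sends $t$ to $\exp(2\pi i/p)$. By Proposition~\ref{det},
\[
\Delta_{\C_j}(\rho)=\log\bigl|2\cos(2\pi j/p)-1\bigr| .
\]
For $p=11$ and $j=1,\dots,5$, the numbers $|2\cos(2\pi j/p)-1|$ are approximately
\[
0.683,\qquad0.169,\qquad1.285,\qquad2.310,\qquad2.919 .
\]

\begin{propo}
The complements of $\C_j$ and $\C_{j'}$ are homotopy equivalent if and only if $j'\equiv\pm j\pmod p$.
\end{propo}

\begin{proof}
Complex conjugation maps $\C_j$ to $\C_{-j}$. Conversely, consider a homotopy equivalence. Its automorphism $\theta$ preserves the kernel of $\Phi\to\Gamma$, so $\theta^*$ preserves the line spanned by $[x]$ modulo $p$. As $\theta^*$ permutes the classes \eqref{six}, it sends $[x]$ to $\pm[x]$. Thus $\bar\theta(t)=t^{\pm1}$, and Theorem~\ref{invariant} gives
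\[
2\cos(2\pi j/p)-1=\pm\bigl(2\cos(2\pi j'/p)-1\bigr).
\]
The minus sign would be a non-trivial rational relation between at most five $p$-th roots of unity, which is impossible for $p\geq11$. So $j'\equiv\pm j$.
\end{proof}

In particular, the running example has ten conjugates, one fundamental group and exactly five homotopy types.

\end{document}
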